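# A short proof of the Kostenko–Nicolussi theorem on the Gaffney Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostenko and Nicolussi proved that the deficiency indices of the minimal Gaffney Laplacian on a metric graph equal the number of finite volume ends. They also proved that the Gaffney Laplacian is closed if this number is finite, and is not closed if some finite volume end is not free. We derive all three statements from one maximum principle and one family of functions, without using any earlier result on quantum graphs.

## 1. The theorem

Let $G$ be an infinite, connected, locally finite metric graph with edge lengths in $(0,\infty)$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(G)$. Let $H^1$ be the Hilbert space of continuous, edgewise absolutely continuous functions with $f,f'\in L^2$, with inner product
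$$\langle f,g\rangle_1=\langle f,g\rangle+\langle f',g'\rangle .$$
Let $H^1_0$ be the closure in $H^1$ of the compactly supported functions. Let $\nabla_N$ and $\nabla_D$ be the operator $f\mapsto f'$ in $L^2$ with domains $H^1$ and $H^1_0$, respectively. The *Gaffney Laplacian* and the *minimal Gaffney Laplacian* are
$$\mathbf H_G=\nabla_D^*\nabla_N,\qquad S=\mathbf H_{G,\min}=\nabla_N^*\nabla_D .$$

Throughout, $F$ denotes a finite set of edges, and $G-F$ is $G$ with the interiors of these edges removed. It has finitely many components. By König's lemma, each infinite component contains a ray, that is, a one-way infinite simple path.

An *end* is a class of rays, where two rays are equivalent if for every $F$ they have tails in the same component of $G-F$. We say that this component *contains* the end. An end has *finite volume* if, for some $F$, the component containing it has finite total length. It is *free* if, for some $F$, this component contains no other end. Let $\mathfrak C_0$ be the set of finite volume ends. These are the notions used in [KN]; see the Appendix. Dimensions and cardinalities take values in $\{0,1,\dots,\infty\}$.

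**Theorem** (Kostenko–Nicolussi [KN, Theorems 3.11 and 3.12]).

**(a)** *The deficiency indices of $S$ are $n_\pm(S)=\#\mathfrak C_0$.*

**(b)** *If $\#\mathfrak C_0<\infty$, then $\mathbf H_G$ is closed and $S^*=\mathbf H_G$.*

**(c)** *If some finite volume end is not free, then $n_\pm(S)=\infty$ and $\mathbf H_G$ is not closed.*

### The known proof

The only earlier proof I know is the one in [KN]. It rests on the theory of finite volume ends due to Kostenko, Mugnolo and Nicolussi [KMN]; see also [KN2, §7.2]. That theory extends $H^1$ functions to the Freudenthal compactification and describes $H^1_0$ by boundary values.

For finite $\mathfrak C_0$, part (a) is deduced in [KN] from the normal derivatives at ends and the description of the Neumann domain in [KMN, §6]. The remaining assertions use [KMN, Lemma 4.7], which gives the dimension of the space of $H^1$ solutions of $-f''=\lambda f$ for $\lambda<0$. For (c), this formula is applied to the Gaffney Laplacians of a shrinking sequence of subgraphs. Solutions satisfying extra boundary conditions are then extended by zero and shown to violate a Sobolev inequality.

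### What is new

The contribution is a short, self-contained proof.

* A single formula for $\mathbf H_G$ and $S^*$ turns the theorem into a statement about the space $N=H^1\ominus H^1_0$. Kirchhoff conditions, normal derivatives and the Neumann domain are not needed.
* The dimension of $N$ is computed directly, with no compactification, no description of $H^1_0$, and no distinction between finitely and infinitely many ends.
* Part (c) follows from a counting argument. The functions used for (a) are nonnegative, and their sum is bounded by a fixed $L^2$ function. No operators on subgraphs and no small-volume estimates are needed.

The counting argument also gives a necessary condition for closedness that applies in the case not covered by the theorem (Section 3).

Several ingredients are known. The decomposition $H^1=H^1_0\oplus N$ is the classical Dirichlet principle, and proving maximum principles by truncation is Stampacchia's method. Limits along rays, cut-off functions separating ends, and the use of a maximum principle in this setting appear in [KMN, §§3–4]. We prove all that we need of these.

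Besides elementary Hilbert and Sobolev space theory and the open mapping theorem, we use one textbook fact [RS, Theorem X.1 and its corollary]: a closed, densely defined, nonnegative symmetric operator $S$ satisfies
$$n_\pm(S)=\dim\ker(S^*+1).\tag{1}$$

## 2. The proof

Let $N$ be the orthogonal complement of $H^1_0$ in $H^1$, and let $P:H^1\to N$ be the orthogonal projection. Complex conjugation preserves $H^1_0$, so it preserves $N$ and commutes with $P$. We write $\overline N$ and $N^\perp$ for the closure and the orthogonal complement of $N$ **in $L^2$**.

### Step 1. Reduction to $N$

**Lemma 1.** *We have $n_\pm(S)=\dim N$. The operator $\mathbf H_G$ is closed if and only if $N=\overline N$, and in that case $S^*=\mathbf H_G$.*

*Proof.* For $g\in L^2$, the Riesz theorem gives a unique $Rg\in H^1$ with $\langle Rg,\varphi\rangle_1=\langle g,\varphi\rangle$ for all $\varphi\in H^1$. Since $\langle g,Rk\rangle=\langle Rg,Rk\rangle_1$ and $\|Rg\|_1\le\|g\|$, the operator $R$ is bounded and self-adjoint on $L^2$.

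By definition, $(\mathbf H_G+1)f=g$ means that $f\in H^1$ and $\langle f,\varphi\rangle_1=\langle g,\varphi\rangle$ for all $\varphi\in H^1_0$. This says that $f-Rg\in N$.

Likewise, $(S+1)u=k$ means that $u\in H^1_0$ and $u=Rk$. Moreover, $Rk\in H^1_0$ if and only if $k\in N^\perp$, because $\langle Rk,h\rangle_1=\langle k,h\rangle$ for $h\in N$. So the graph of $S+1$ is $\{(Rk,k):k\in N^\perp\}$, and $S$ is closed. Its domain contains the test functions on each open edge, and $\langle Su,u\rangle=\|u'\|^2$, so (1) applies.

Consequently, $(S^*+1)f=g$ means that $\langle f,k\rangle=\langle g,Rk\rangle=\langle Rg,k\rangle$ for all $k\in N^\perp$. Altogether,
$$(\mathbf H_G+1)f=g\iff f-Rg\in N,\qquad (S^*+1)f=g\iff f-Rg\in\overline N .$$
Taking $g=0$ gives $n_\pm(S)=\dim\overline N=\dim N$. The other claims follow because $(f,g)\mapsto(f-Rg,g)$ is a homeomorphism of $L^2\times L^2$. ∎

### Step 2. Boundary values

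Let $U$ be a connected subgraph, $x,y\in U$ and $f\in H^1$. Integrating the inequality $|(|f|^2)'|\le|f|^2+|f'|^2$ along a simple path in $U$ gives
$$|f(x)|^2\le|f(y)|^2+\int_U\big(|f|^2+|f'|^2\big).\tag{2}$$
Taking $U=G$ and averaging over $y$ in a fixed edge gives $\sup|f|\le c\|f\|_1$, with $c$ independent of $f$.

Fix one ray in each $\gamma\in\mathfrak C_0$. It has finite length, so $f'$ is integrable along it, and $f$ has a limit along it. Call this limit $f(\gamma)$. Then
$$|f(\gamma)|\le c\|f\|_1.\tag{3}$$
The functional $f\mapsto f(\gamma)$ vanishes on compactly supported functions, hence on $H^1_0$. Therefore $(Pf)(\gamma)=f(\gamma)$.

Let $U$ be a finite volume component of some $G-F$. Let $\chi_U$ be the edgewise affine function equal to $1$ at the vertices of $U$ and to $0$ at all other vertices. Outside $F$ it is the indicator function of $U$, so $\chi_U\in H^1$. Thus $h_U:=P\chi_U$ is a real element of $N$, and for $\gamma\in\mathfrak C_0$,
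$$h_U(\gamma)=\begin{cases}1&\text{if $U$ contains $\gamma$,}\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

### Step 3. The maximum principle

**Lemma 2.** *If $f\in N$ is real and $f(\gamma)\le0$ for all $\gamma\in\mathfrak C_0$, then $f\le0$.*

*Proof.* Let $u=\max(f,0)\in H^1$ and $\varepsilon>0$. Choose $F$ with $\int_{G-F}(u^2+u'^2)<\varepsilon^2$.

Every infinite component $U$ of $G-F$ satisfies $\inf_U u=0$. If $U$ has infinite volume, this holds because $u\in L^2$. Otherwise $U$ contains an end $\gamma\in\mathfrak C_0$, and $u(\gamma)=0$. In both cases (2) gives $u\le\varepsilon$ on $U$.

The rest of $G$ consists of $F$ and finitely many finite components. Hence $\varphi=\max(f-\varepsilon,0)$ has compact support, and
$$0=\langle f,\varphi\rangle_1=\int_{\{f>\varepsilon\}}\big(f'^2+f(f-\varepsilon)\big).$$
The integrand is positive, so the open set $\{f>\varepsilon\}$ is empty. Now let $\varepsilon\to0$. ∎

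### Step 4. Counting

Let $\gamma_1,\dots,\gamma_n\in\mathfrak C_0$ be distinct. Enlarging $F$ only shrinks components. So for every sufficiently large $F$, these ends lie in distinct finite volume components $U_1,\dots,U_n$ of $G-F$. Put $h_j=h_{U_j}$. By (4),
$$h_j(\gamma_i)=\delta_{ij}.\tag{5}$$

**Proof of (a).** By (5), the $h_j$ are linearly independent, so $\dim N\ge\#\mathfrak C_0$. If $f\in N$ vanishes on $\mathfrak C_0$, then Lemma 2 applied to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$ gives $f=0$. So $\dim N\le\#\mathfrak C_0$. Now apply Lemma 1.

**Proof of (b).** Here $N$ is finite dimensional, hence closed in $L^2$. Apply Lemma 1.

**Proof of (c).** The non-free end lies in a finite volume component $U$ of some $G-F_0$. This component contains infinitely many ends, since finitely many could be separated by enlarging $F_0$. All of them have finite volume, so $n_\pm(S)=\infty$ by (a).

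Suppose that $\mathbf H_G$ is closed. By Lemma 1, $N$ is complete in both $\|\cdot\|$ and $\|\cdot\|_1$. The open mapping theorem and (3) give a constant $C$ with
$$|h(\gamma)|^2\le C\|h\|^2\qquad(h\in N,\ \gamma\in\mathfrak C_0).\tag{6}$$
Take any $n$ distinct ends in $U$, and construct $h_1,\dots,h_n$ as above with $F\supseteq F_0$. The $U_j$ are then disjoint subsets of $U$. By (4), the functions $h_j$ and $h_U-\sum_jh_j$ are nonnegative on $\mathfrak C_0$. By Lemma 2 they are nonnegative on $G$. Hence $\sum_jh_j^2\le h_U^2$, and (5) and (6) give
$$n=\sum_{j=1}^n h_j(\gamma_j)^2\le C\sum_{j=1}^n\|h_j\|^2\le C\|h_U\|^2 .$$
This is false for large $n$, so $\mathbf H_G$ is not closed. ∎

## 3. A by-product

The theorem does not decide closedness when $\mathfrak C_0$ is infinite and all its ends are free. The counting argument still gives information in that case.

**Corollary.** *If $\mathbf H_G$ is closed, then there is a constant $C$ such that*
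$$\sum_{\gamma\in\mathfrak C_0}|f(\gamma)|^2\le C\|f\|_1^2\qquad\text{for all } f\in H^1 .$$

*Proof.* Replacing $f$ by $|f|$ does not increase $\|f\|_1$, so assume $f\ge0$. Let $\gamma_1,\dots,\gamma_n\in\mathfrak C_0$ be distinct. They are free by (c), so in Step 4 we can arrange that $U_j$ contains no end other than $\gamma_j$. Lemma 2 then gives $h_j\ge0$ and $\sum_jf(\gamma_j)h_j\le Pf$. By (5) and (6),
$$\sum_jf(\gamma_j)^2\le C\sum_jf(\gamma_j)^2\|h_j\|^2\le C\|Pf\|^2\le C\|f\|_1^2 .\qquad∎$$

**Example.** Take a half-line with vertices $1,2,\dots$ and unit edges. Join vertex $n$ by a unit edge to an arbitrary connected, locally finite metric graph $U_n$ of volume $1$ with exactly $n$ ends. Every finite volume end of the resulting graph is free, so neither (b) nor (c) applies. However, $\|\chi_{U_n}\|_1^2=7/3$, while $\chi_{U_n}$ equals $1$ at $n$ ends. Hence $\mathbf H_G$ is not closed.

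A different criterion for non-closedness, which requires subgraphs whose volumes or diameters tend to zero, is given in [KN, Proposition 4.1 and Remark 4.2].

## Appendix. Agreement with the definitions in [KN]

In a locally finite graph, separation of rays by finite vertex sets and by finite edge sets are equivalent: pass from a vertex set to its incident edges, or from an edge set to its endpoints. So our ends and free ends are the usual ones [D, §8.1].

In [KN], an end $\gamma$ is also represented by a decreasing sequence of connected open sets $V_n$ with compact boundaries, each containing a ray of $\gamma$, such that $\bigcap_n\overline{V_n}=\emptyset$. There the end has finite volume if some $V_n$ does. Let $U_F$ be the component of $G-F$ containing $\gamma$.

Given $F$, compactness shows that $V_n$ misses the edges of $F$ for large $n$, and then $V_n\subseteq U_F$. Given $n$, let $F$ be the finite set of edges meeting $\partial V_n$. Then $U_F$ meets $V_n$ and misses $\partial V_n$, so $U_F\subseteq V_n$. Hence the two definitions of finite volume agree.

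## References

[D] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[KMN] A. Kostenko, D. Mugnolo and N. Nicolussi, *Self-adjoint and Markovian extensions of infinite quantum graphs*, J. London Math. Soc. 105 (2022); arXiv:1911.04735.

[KN] A. Kostenko and N. Nicolussi, *A note on the Gaffney Laplacian on infinite metric graphs*, J. Funct. Anal. 281 (2021); arXiv:2108.08185.

[KN2] A. Kostenko and N. Nicolussi, *Laplacians on Infinite Graphs*, Memoirs of the European Mathematical Society 3, EMS Press.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.
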